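# A short proof of convergence of the fibred JKO scheme for Cahn–Hilliard-type energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinze, Hopf and Liero proved that the fibred Jordan–Kinderlehrer–Otto (JKO) scheme for a Cahn–Hilliard-type energy on $\mathbb R^d$ converges, along a subsequence, to a dissipative solution. We give a short proof of their theorem in full. Its main steps are Nash's frequency splitting and the expansion of a square. In a separate last section we remove their restriction $d\le3$, and we reprove their theorem for non-convex domains without Kantorovich potentials or geodesics.

## 1. Introduction

### Setting

Let $\nu$ be a Borel probability measure on $Y=\mathbb R^{d'}$, and let $X=\mathbb R^d$ until Section 5. A bare $\int$ is the integral over $X\times Y$ against $dx\,d\nu$, and $\|\cdot\|$ is the corresponding $L^2$ norm. Derivatives act on $x$. Functions of $x$ alone are also regarded as functions on $X\times Y$.

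Put $V=L^2(Y,\nu;H^1(X))$. A *state* is a function $0\le u\in V$ with $\int|x|^2u<\infty$ and $\int_Xu(x,y)\,dx=1$ for a.e. $y$. The fibred Wasserstein distance [PP] is given by
$$W(u,v)^2=\int_YW_2\big(u(\cdot,y),v(\cdot,y)\big)^2d\nu(y).$$

Let $\alpha,\kappa\in L^\infty(\nu)$ be bounded below by positive constants. Let $\beta\in L^\infty(\nu\otimes\nu)$ be symmetric and non-negative, and let $f(s)=\frac\vartheta4s^2(1-s)^2$ with $\vartheta\ge0$. Write $U=\int_Y\kappa u\,d\nu$ and $Bu=\int_Y\beta(y,y')u(x,y')\,d\nu(y')$. The energy, the entropy and the entropy dissipation are
$$\mathcal E(u)=\mathcal E_1(u)+\int f(U)+\mathcal R(u),\qquad \mathcal E_1(u)=\tfrac12\int\alpha|\nabla u|^2,\qquad \mathcal R(u)=\tfrac12\int uBu,$$
$$\mathcal H(u)=\int u\log u,\qquad D(u)=\int\big(\alpha|\Delta u|^2+f''(U)|\nabla U|^2+B\nabla u\cdot\nabla u\big).$$

A *test field* is a measurable vector field $\xi(x,y)$ or $\xi(t,x,y)$ whose $C^2_b$ norm in $x$ has a finite essential supremum $\|\xi\|_{C^2}$. Put $p(u)=\kappa f'(U)+Bu$. The constitutive flux $j_u=u\nabla(\alpha\Delta u-p(u))$ is defined by $\langle j_u,\xi\rangle=Q_\xi(u)+L_\xi(u)$, where
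$$Q_\xi(u)=\int\alpha\Big(\tfrac12|\nabla u|^2\operatorname{div}\xi+\nabla u\otimes\nabla u:\nabla\xi+u\nabla u\cdot\nabla\operatorname{div}\xi\Big),\qquad L_\xi(u)=\int p(u)\operatorname{div}(u\xi).$$
If $\nu$ is a Dirac mass, the $f$-part of $L_\xi$ is read as $\int P(U)\operatorname{div}\xi$, where $P(s)=sf'(s)-f(s)$.

A state $u$ is an *$h$-step from $v$* if it minimises $\mathcal E+W(\cdot,v)^2/2h$. Its *speed* is $\sigma=W(u,v)/h$. Let $\pi$ be the measure on $X\times X\times Y$ obtained by integrating optimal plans from $u(\cdot,y)$ to $v(\cdot,y)$ against $\nu$. The *flux* $j$ of the step is defined by
$$\int j\cdot\xi=\frac1h\int(x-x')\cdot\xi(x,y)\,d\pi,\qquad\text{so that}\qquad\int\frac{|j|^2}u\le\sigma^2. \tag{1}$$
In terms of the Brenier maps $\mathsf T$, this is $j=u\,(x-\mathsf T)/h$, as in [HHL].

Fix a state $u_0$ of finite energy and $0<\tau<1$. Set $u^0=u_0$, and let $u^k$ be a $\tau$-step from $u^{k-1}$. For $t=(k-1)\tau+h$ with $0<h\le\tau$, put $u_\tau(t)=u^k$. The De Giorgi interpolant $\tilde u_\tau(t)$ is an $h$-step from $u^{k-1}$, chosen measurably in $t$, with $\tilde u_\tau(k\tau)=u^k$. Both interpolants start at $u_0$. Their fluxes are $j_\tau,\tilde j_\tau$ and their speeds are $\sigma_\tau,\tilde\sigma_\tau$.

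**Theorem 1** ([HHL, Theorem 2.4]). *Suppose that $d\le3$, or $\vartheta=0$, or $\nu$ is a Dirac mass. There are a sequence $\tau\to0$, a curve of states $u$, a flux $j$, a non-increasing function $E$ and a function $H\in BV_{\rm loc}([0,\infty))$ such that the following hold for all $T<\infty$ and a.e. $t>0$.*

*(i) $u_\tau,\tilde u_\tau\rightharpoonup u$ in $L^2(0,T;V)$ and $j_\tau,\tilde j_\tau\rightharpoonup j$ in $L^1((0,T)\times X\times Y)$. Moreover $\mathcal E(u_\tau(t)),\mathcal E(\tilde u_\tau(t))\to E(t)$ and $\mathcal H(u_\tau(t)),\mathcal H(\tilde u_\tau(t))\to H(t)$.*

*(ii) The defects $E_{\rm def}=E-\mathcal E(u)$ and $H_{\rm def}=H-\mathcal H(u)$ are non-negative. Also $E(0+)=\mathcal E(u_0)$ and $H(0+)=\mathcal H(u_0)$.*

*(iii) For a.e. $y$ and all $\phi\in C_c^\infty([0,T)\times X)$,*
$$\int_0^T\!\!\int_X(u\,\partial_t\phi+j\cdot\nabla\phi)\,dx\,dt+\int_Xu_0\,\phi(0)\,dx=0.$$

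*(iv) $E(t)+\int_0^t\int|j|^2/u\le\mathcal E(u_0)$.*

*(v) $u\in L^2((0,T)\times Y;H^2(X))$ and $H(t)+\int_0^tD(u)\le\mathcal H(u_0)$.*

*(vi) $\big|\int_0^T\langle j-j_u,\xi\rangle\,dt\big|\le C\|\xi\|_{C^2}\int_0^T(E_{\rm def}+H_{\rm def})\,dt$ for every test field $\xi(t,x,y)$, with $C=C(d,\alpha)$.*

*(vii) If $\nu$ has finite support, then $u_\tau,\tilde u_\tau\to u$ strongly in $L^2(0,T;V)$, the defects vanish a.e., and $j=j_u$.*

Properties (ii)–(vi) are the definition of a *dissipative solution* in [HHL].

### Previous results

The scheme goes back to [JKO]. Matthes, McCann and Savaré [MMS] and Lisini, Matthes and Savaré [LMS] proved convergence for scalar fourth-order equations by flow interchange. Kroemer and Laux [KL] used De Giorgi's interpolant to obtain the sharp inequality (iv) for one species.

As pointed out in [GHL, HHL], flow interchange does not directly give a uniform $H^2$ bound for that interpolant. Gau, Hopf and Liero [GHL] obtained one on bounded convex domains from a slope estimate. In Theorem 1 the domain is unbounded, and there is no compactness in $y$. To my knowledge, the only existing proof is that of Heinze, Hopf and Liero [HHL, Section 3 and Appendix].

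### What is new

Sections 2–4 give a complete proof of Theorem 1. We keep the classical one-step estimates and make four simplifications.

1. **No variational comparison of the interpolants.** The key step of [HHL] is $\tilde u_\tau-u_\tau\to0$ in $L^2(0,T;V)$. It is proved there with a midpoint competitor and quantitative convexity estimates (Lemma 3.6). We observe that an $H^2$ bound on *one* interpolant suffices. The conclusion then follows by expanding a square; see (11).
2. **One inequality gives the compactness.** The splitting (2) replaces the finite-rank approximation of $\beta$, the negative Sobolev spaces and the interpolation lemmas of [HHL] (Lemmas 3.3 and 3.16, Appendices A.2 and A.3).
3. **No relative energy.** The lower-order flux simply converges, so the flux defect is the defect of one bounded quadratic form. The coercivity and Taylor remainder estimates behind [HHL, Proposition 3.20] are not needed.
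4. **No fibred calculus.** We do not use the tangent spaces, the differentiability of $W$, or the gradient-flow theory of [PP].

From [HHL] we borrow the sandwiching of energies in Step 1 and the midpoint entropy in Step 5. Both are proved below.

Section 5 is not needed for Theorem 1. It shows that the hypothesis on $d,\vartheta,\nu$ can be dropped, which is new. It also gives a short proof of the bounded-domain theorem of [HHL]. The weak–strong uniqueness theorems of [HHL] are independent of the construction and are not treated here.

Besides textbook analysis, the proof of Theorem 1 uses two classical facts.

**(F1)** Optimal plans can be chosen measurably in a parameter on which the marginals depend measurably [V, Corollary 5.22]. This makes $\pi$ and $\tilde j_\tau$ well defined. A Borel subset of a product of Polish spaces with non-empty compact sections contains the graph of a Borel map [B, Theorem 6.9.6].

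**(F2)** Let $S_s$ be the heat semigroup on $\mathbb R^d$. For probability densities $a,b$ on $\mathbb R^d$ with finite second moment and entropy,
$$\tfrac12W_2(S_sa,b)^2-\tfrac12W_2(a,b)^2\le s\big(\mathcal H(b)-\mathcal H(S_sa)\big).$$
See [AGS, Theorem 11.1.4 and §11.2].

## 2. States of bounded energy

The substitution $G=\frac{\sqrt\vartheta}2(U^2-U)$ makes the quartic terms quadratic:
$$f(U)=G^2,\qquad P(U)=3G^2+\sqrt\vartheta\,GU,\qquad f''(U)|\nabla U|^2=3|\nabla G|^2-\tfrac\vartheta4|\nabla U|^2.$$
Indices and tildes on $u$ carry over to $U$ and $G$.

Let $\hat z$ be the unitary Fourier transform in $x$. As in Nash [N], Plancherel's theorem gives, for every $\rho>0$,
$$\|z\|^2\le\int_{|k|\le\rho}\|\hat z(k)\|^2_{L^2(\nu)}\,dk+\rho^{-2}\|\nabla z\|^2. \tag{2}$$
In particular,
$$\|z\|^2\le C_\rho\int_Y\|z(\cdot,y)\|_{L^1}^2\,d\nu+\rho^{-2}\|\nabla z\|^2. \tag{3}$$

Given $R>0$, let $K$ be the convex set of states with $\|\nabla u\|^2+\int|x|^2u\le R$. By (3) it is bounded in $V$. By the moment bound, weak (or strong) $L^2$ convergence of elements of $K$ implies weak (or strong) $L^1$ convergence. So $K$ is closed, and its weak topology is compact and metrisable.

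**Lemma 1.**

*(a) If $u_n\rightharpoonup u$ in $K$ and $A$ is a compact operator on $L^2(\nu)$, then $\|Au_n-Au\|\to0$. In particular $U_n\to U$ and $Bu_n\to Bu$ in $L^2$, $G_n\to G$ in $L^1$, and $\mathcal R(u_n)\to\mathcal R(u)$.*

*(b) $\|u-v\|\to0$ as $W(u,v)\to0$, uniformly for $u,v\in K$.*

*(c) $\mathcal H$ is bounded and uniformly $L^2$-continuous on $K$.*

*(d) $\mathcal E-\mathcal E_1$, $\mathcal E$, $\mathcal H$ and $W(\cdot,v)$ are weakly lower semicontinuous on $K$.*

*Proof.* (a) Let $z_n=u_n-u$. Then $|\hat z_n|\le2$, and weak $L^1$ convergence gives $\hat z_n(k)\rightharpoonup0$ in $L^2(\nu)$ for each $k$. Hence $A\hat z_n(k)\to0$ strongly. Apply (2) to $Az_n$, let $n\to\infty$ using dominated convergence, and then let $\rho\to\infty$. The map $u\mapsto U$ has rank one and $B$ is Hilbert–Schmidt, so both are compact. The moment bound also gives $U_n\to U$ in $L^1$, and hence $G_n\to G$ in $L^1$.

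(b) The function $e^{ik\cdot x}$ is $|k|$-Lipschitz, so $\|\hat u(k)-\hat v(k)\|_{L^2(\nu)}\le|k|W(u,v)$. By (2), $\|u-v\|^2\le C_\rho W(u,v)^2+4R\rho^{-2}$.

(c) Let $\eta(s)=s\log s$. For $q\ge0$ we have $|\eta'(s)|\le1+q+s+(-\log s-q)_+$, and the last term has integral $e^{-q}$ over $(0,\infty)$. Taking $q=|x|+\lambda$ gives
$$|\mathcal H(u)-\mathcal H(v)|\le\int(1+\lambda+|x|+u+v)|u-v|+Ce^{-\lambda}.$$
For fixed $\lambda$, the moment bound makes the integral tend to zero with $\|u-v\|$, uniformly on $K$. The same estimate with $v=0$ gives boundedness.

(d) For $\mathcal E-\mathcal E_1$, use (a) and Fatou's lemma. The functionals $\mathcal E_1$, $\mathcal H$ and $W(\cdot,v)^2$ are convex, so strong lower semicontinuity suffices. For $\mathcal E_1$ this is clear, and for $\mathcal H$ it follows from (c). For $W^2$ it follows from the narrow lower semicontinuity of $W_2$ and Fatou's lemma in $y$. ∎

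## 3. One step of the scheme

Let $v$ be a state with $\mathcal E(v)\le\mathcal E(u_0)$, and let $0<h<1$. Constants $C$ may depend on the data and on $T$, but not on $h$ or $\tau$. The three arguments of this section are classical. They come from [AGS, §3.1], from [JKO, KL], and from [MMS], respectively.

**Lemma 2.** *There is an $h$-step $w_h$ from $v$, and it can be chosen Borel in $h$. For every choice and all $h\le\tau$,*
$$W(w_h,v)\le W(w_\tau,v),\qquad\mathcal E(w_\tau)\le\mathcal E(w_h)\le\mathcal E(v),$$
$$\mathcal E(w_\tau)+\frac{W(w_\tau,v)^2}{2\tau}+\int_0^\tau\frac{W(w_h,v)^2}{2h^2}\,dh\le\mathcal E(v).$$

*Proof.* All competitors that do at least as well as $v$ lie in one set $K$. By Lemma 1(d), $\psi(\lambda)=\min\big(\mathcal E+\frac\lambda2W(\cdot,v)^2\big)$ is attained for $\lambda>1$. The function $\psi$ is concave, hence continuous. So the pairs $(h,w)$ for which $w$ is an $h$-step form a closed subset of $(0,1)\times K$, and (F1) gives a Borel choice.

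The number $\frac12W(w_h,v)^2$ is a supergradient of $\psi$ at $1/h$, so it is non-decreasing in $h$. Minimality of $w_\tau$ and of $w_h$ then orders the energies. The last inequality is $\psi(1/\tau)+\int_{1/\tau}^\infty\psi'=\sup\psi\le\mathcal E(v)$, written in the variable $h=1/\lambda$. ∎

**Lemma 3.** *Under the hypothesis of Theorem 1, the flux $j$ of an $h$-step $u$ from $v$ satisfies $\int j\cdot\xi=\langle j_u,\xi\rangle$ for every test field $\xi(x,y)$.*

*Proof.* For small $|s|$, let $u_s$ be the push-forward of $u$ under $\Phi_s=x+s\xi$ in each fibre. Thus $u_s\circ\Phi_s=u/J_s$, where $J_s=\det\nabla\Phi_s$. We claim that
$$\frac d{ds}\Big|_{s=0}\mathcal E(u_s)=-\langle j_u,\xi\rangle. \tag{4}$$
A change of variables gives
$$\mathcal E_1(u_s)=\tfrac12\int\alpha\,\big|(\nabla\Phi_s)^{-T}\nabla(u/J_s)\big|^2J_s.$$
Since $\partial_sJ_s=\operatorname{div}\xi$ at $s=0$, the derivative of this expression is $-Q_\xi(u)$.

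The translation estimate $\|u\circ\Phi_s-u\|\le C_\xi|s|\|\nabla u\|$ bounds $(u_s-u)/s$ in $L^2$. So this quotient converges weakly to its distributional limit $-\operatorname{div}(u\xi)$. As $\mathcal E_1(u_s)\to\mathcal E_1(u)$, we also have $u_s\to u$ in $V$.

If $d\le3$, then $H^1\subset L^6$, so $U\mapsto f'(U)$ is Lipschitz from bounded subsets of $H^1$ to $L^2$. Hence, for $d\le3$ or $\vartheta=0$, the gradient $p:V\to L^2$ of $\mathcal E-\mathcal E_1$ is continuous. By the mean value theorem, $(\mathcal E-\mathcal E_1)(u_s)$ has derivative $-L_\xi(u)$. For a Dirac mass the same argument handles $\mathcal R$, while $\int f(U_s)=\int f(U/J_s)J_s$ has derivative $-\int P(U)\operatorname{div}\xi$. This proves (4).

Finally,
$$W(u_s,v)^2\le\int|x+s\xi-x'|^2d\pi=W(u,v)^2+2sh\int j\cdot\xi+O(s^2).$$
Minimality of $u$ gives $0\le s\big(\int j\cdot\xi-\langle j_u,\xi\rangle\big)+o(s)$ for both signs of $s$. ∎

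Split the entropy dissipation as $D=D_++N$, where
$$D_+(u)=\int\alpha|\Delta u|^2+3\|\nabla G\|^2,\qquad N(u)=\int B\nabla u\cdot\nabla u-\tfrac\vartheta4\|\nabla U\|^2. \tag{5}$$
Then $|N(u)|\le C\|\nabla u\|^2$.

**Lemma 4.** *An $h$-step $u$ from $v$ satisfies $u\in L^2(Y;H^2)$, $G\in H^1$ and $hD(u)\le\mathcal H(v)-\mathcal H(u)$.*

*Proof.* Apply $S_r$ in each fibre. For $r>0$, integration by parts gives $\frac d{dr}\mathcal E(S_ru)=-D(S_ru)$. As $r\to0$ we have $S_ru\to u$ in $V$, and also $S_rU\to U$ in $L^4$ if $\vartheta>0$. Hence
$$\int_0^sD(S_ru)\,dr=\mathcal E(u)-\mathcal E(S_su). \tag{6}$$
By minimality of $u$ and (F2), integrated in $y$, the right side is at most $\frac sh(\mathcal H(v)-\mathcal H(S_su))$. By Lemma 1(c), there are therefore $r_n\to0$ with $\limsup hD(S_{r_n}u)\le\mathcal H(v)-\mathcal H(u)$. Along this sequence $N$ converges, and the two squared norms in $D_+$ are weakly lower semicontinuous. ∎

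## 4. Proof of Theorem 1

Write $L^2_T=L^2((0,T)\times X\times Y)$. Subsequences are chosen diagonally in $T\in\mathbb N$.

**Step 1: weak limits and (ii).** Sum Lemmas 2 and 4 over the steps. Since $D\ge-C$ along the scheme, we get
$$\mathcal E(u_\tau(t))+\tfrac12\int_0^t(\sigma_\tau^2+\tilde\sigma_\tau^2)\le\mathcal E(u_0), \tag{7}$$
$$\mathcal H(u_\tau(t))+\int_0^tD(u_\tau)\le\mathcal H(u_0)+C\tau. \tag{8}$$
By (7), $\sum_kW(u^k,u^{k-1})^2\le C\tau$. Hence $W(u_\tau(t),u_\tau(s))^2\le C(|t-s|+\tau)$, and Lemma 2 gives $W(\tilde u_\tau(t),u_\tau(t))^2\le C\tau$. So both interpolants stay in one set $K$ on $[0,T]$.

Choose a subsequence along which $u_\tau(t)$ converges weakly for rational $t$. By Lemma 1(b), it then converges weakly for every $t$, the limit $u$ is $L^2$-continuous with $u(0)=u_0$, and
$$\sup_{t\le T}\|\tilde u_\tau(t)-u_\tau(t)\|\to0. \tag{9}$$
Thus both interpolants converge weakly to $u$ at every time, and hence in $L^2(0,T;V)$.

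The sequences $\mathcal E(u^k)$ and $\mathcal H(u^k)-Ck\tau$ are non-increasing in $k$. By Helly's theorem we may assume that $\mathcal E(u_\tau(t))\to E(t)$ and $\mathcal H(u_\tau(t))\to H(t)$ for all $t$, where $E$ and $H-Ct$ are non-increasing. Lemma 1(d) gives
$$\mathcal E(u(t))\le E(t)\le\mathcal E(u_0),\qquad\mathcal H(u(t))\le H(t)\le\mathcal H(u_0)+Ct.$$
Applying it again as $t\to0$ yields (ii).

By (9) and Lemma 1(c), $\mathcal H(\tilde u_\tau(t))\to H(t)$. By Lemma 2, $\mathcal E(u_\tau(t))\le\mathcal E(\tilde u_\tau(t))\le\mathcal E(u_\tau(t-\varepsilon))$ whenever $\tau\le\varepsilon<t$. So $\mathcal E(\tilde u_\tau(t))\to E(t)$ at every continuity point of $E$.

By (1), (7) and Hölder's inequality, $j_\tau$ is bounded in $L^{4/3}$ and $|x|j_\tau$ is bounded in $L^1$ on $(0,T)\times X\times Y$. The same holds for $\tilde j_\tau$. So we may assume $j_\tau\rightharpoonup j$ and $\tilde j_\tau\rightharpoonup\tilde j$ in $L^1$. This proves (i), except for the equality $j=\tilde j$.

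**Step 2: strong limits and (v).** By (8) and Lemma 1(c), $\int_0^TD_+(u_\tau)\le C$. So $\Delta u_\tau\rightharpoonup\Delta u$ and $\nabla G_\tau\rightharpoonup\nabla G$ in $L^2_T$. Lemma 1(a) now improves to
$$Au_\tau\to Au\ \text{ in }L^2(0,T;V)\ \text{ for compact }A,\qquad G_\tau\to G\ \text{ in }L^2_T. \tag{10}$$
For the first claim, use $\|\nabla z\|^2\le\|z\|\,\|\Delta z\|$. For the second, integrate (3) in time with $z=G_\tau-G$, let $\tau\to0$, and then let $\rho\to\infty$.

By (10), $\int_0^tN(u_\tau)\to\int_0^tN(u)$. The term $D_+$ is weakly lower semicontinuous, so (8) gives (v).

**Step 3: the two interpolants are strongly close.** Let $z=\tilde u_\tau-u_\tau$. Expanding the squares in $\mathcal E=\mathcal E_1+\|G\|^2+\mathcal R$ gives
$$\begin{aligned}\mathcal E_1(z)+\|\tilde G_\tau-G_\tau\|^2={}&\big[\mathcal E(\tilde u_\tau)-\mathcal E(u_\tau)\big]-\big[\mathcal R(\tilde u_\tau)-\mathcal R(u_\tau)\big]\\&+\int\alpha z\,\Delta u_\tau-2\int G_\tau(\tilde G_\tau-G_\tau).\end{aligned} \tag{11}$$
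Integrate over $(0,T)$. Each of the four terms on the right tends to zero.

- The first does by Step 1 and dominated convergence.
- The second does by (9).
- The third does by (9), because $\Delta u_\tau$ is bounded in $L^2_T$.
- The fourth does because $G_\tau$ converges strongly in $L^2_T$, while $\tilde G_\tau-G_\tau\rightharpoonup0$ by Lemma 1(a) and the energy bound.

Therefore
$$\tilde u_\tau-u_\tau\to0\ \text{ in }L^2(0,T;V),\qquad\tilde G_\tau\to G\ \text{ in }L^2_T. \tag{12}$$

**Step 4: $j=\tilde j$ and (iv).** For every test field $\xi(t,x,y)$,
$$\lim\int_0^TL_\xi(u_\tau)=\lim\int_0^TL_\xi(\tilde u_\tau)=\int_0^TL_\xi(u). \tag{13}$$
Indeed, $\operatorname{div}(u_\tau\xi)$ converges weakly in $L^2_T$ and $Bu_\tau$ converges strongly. If $d\le3$, then $f'(U_\tau)$ also converges strongly, by (10) and the Lipschitz property noted in Lemma 3. For a Dirac mass, $P(U_\tau)=3G_\tau^2+\sqrt\vartheta\,G_\tau U_\tau$ converges in $L^1$ by (10). By (12), the same statements hold for $\tilde u_\tau$.

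The quadratic form $Q_\xi$ satisfies $|Q_\xi(z)|\le C\|\xi\|_{C^2}\|z\|_V^2$. So (12) gives $\int_0^T\big(Q_\xi(\tilde u_\tau)-Q_\xi(u_\tau)\big)\to0$. Together with (13) and Lemma 3, this shows $j=\tilde j$.

The action $\int_0^t\int|j|^2/u$ is the supremum of $\int_0^t\int(2j\cdot\zeta-u|\zeta|^2)$ over bounded fields $\zeta$. It is therefore lower semicontinuous under weak $L^1$ convergence, and (1) and (7) give (iv).

**Step 5: the defect estimate (vi).** Let $z_\tau=u_\tau-u$. Since $z_\tau\rightharpoonup0$, the cross terms in $\int_0^TQ_\xi(u+z_\tau)$ vanish in the limit. Lemma 3, (13) and Fatou's lemma give
$$\Big|\int_0^T\langle j-j_u,\xi\rangle\Big|=\lim\Big|\int_0^TQ_\xi(z_\tau)\Big|\le C\int_0^T\|\xi(t)\|_{C^2}\limsup\|z_\tau(t)\|_V^2\,dt. \tag{14}$$

Fix $t$. In the same way, $\mathcal E_1(z_\tau)=\mathcal E_1(u_\tau)-\mathcal E_1(u)+o(1)$. Since $\mathcal E-\mathcal E_1$ is weakly lower semicontinuous,
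$$\limsup\mathcal E_1(z_\tau)\le E_{\rm def}(t). \tag{15}$$
Since $\eta''(s)=1/s$, we have $\eta(a)+\eta(b)-2\eta(\frac{a+b}2)\ge\frac{(a-b)^2}{4(a+b)}$ for $a,b\ge0$. The Cauchy–Schwarz inequality in each fibre then gives
$$\int_Y\|z_\tau(\cdot,y)\|_{L^1}^2d\nu\le2\int\frac{z_\tau^2}{u_\tau+u}\le8\Big(\mathcal H(u_\tau)+\mathcal H(u)-2\mathcal H\big(\tfrac{u_\tau+u}2\big)\Big).$$
By Lemma 1(d), the upper limit of the right side is at most $8H_{\rm def}(t)$. Combining this with (15) and (3) for $\rho=1$ gives $\limsup\|z_\tau\|_V^2\le C(E_{\rm def}+H_{\rm def})$. Inserting this in (14) proves (vi).

**Step 6: (iii) and (vii).** Let $\zeta=\phi(t,x)\psi(y)$ with $\psi$ bounded and measurable, and put $\zeta_k=\zeta(k\tau)$. Taylor's formula, integrated against the plan of the $k$-th step, gives
$$\int\zeta_{k-1}(u^k-u^{k-1})=\tau\int\nabla\zeta_{k-1}\cdot j_\tau(k\tau)+O\big(W(u^k,u^{k-1})^2\big).$$
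Summation by parts yields $\int_0^T\int(u_\tau\partial_t\zeta+j_\tau\cdot\nabla\zeta)+\int u_0\zeta_0=O(\tau)$. Let $\tau\to0$. Since $\psi$ is arbitrary and a countable $C^1$-dense family of $\phi$ suffices, (iii) follows.

If $\nu$ has finite support, the identity on $L^2(\nu)$ is compact. Then (10) and (12) give strong convergence of both interpolants. By (10) and Lemma 1(c) the defects vanish a.e., and (vi) gives $j=j_u$. This proves (vii) and completes the proof of Theorem 1. ∎

## 5. All dimensions, and non-convex domains

Now let $X$ be either $\mathbb R^d$ or the closure of a smooth bounded domain $\Omega$. In the second case:

- $W_2$ is built on the intrinsic distance $\mathsf d$, which satisfies $|x-x'|\le\mathsf d(x,x')\le C|x-x'|$;
- test fields are tangent to $\partial\Omega$;
- $S_s$ is the Neumann heat semigroup.

As in [HHL, Lemma 4.8], we read the $f$-part of $L_\xi(u)$ as
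$$-\int M\cdot\nabla f'(U)=-\int M\cdot\Big(\tfrac32\sqrt\vartheta\,(2U-1)\nabla G-\tfrac\vartheta4\nabla U\Big),\qquad M=\int_Y\kappa u\,\xi\,d\nu. \tag{16}$$
Since $|M|\le\|\xi\|_\infty U$, this integral converges absolutely when $G\in H^1$. It agrees with the original expression whenever that also converges absolutely: replace $U$ by $\min(U,n)$ inside $f'$, integrate by parts, and let $n\to\infty$.

**Theorem 2.** *On $\mathbb R^d$, conclusions (i)–(vii) hold for all $d$, $\vartheta$ and $\nu$.*

**Theorem 3** ([HHL, Theorem 2.7]). *On $\overline\Omega$, for all $d$, $\vartheta$ and $\nu$, conclusions (i)–(iv) and (vii) hold with the entropy statements omitted. Moreover $u\in L^2((0,T)\times Y;H^2(\Omega))$, $\partial_nu=0$ and $\vartheta U^2\in L^2(0,T;H^1(\Omega))$. For a.e. $t$ and all test fields $\xi(x,y)$,*
$$|\langle j(t)-j_{u(t)},\xi\rangle|\le C\|\xi\|_{C^2}E_{\rm def}(t).$$

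On $\Omega$, inequality (2) holds with the Neumann eigenfunctions in place of the exponentials and a finite sum in place of the integral. These functions are bounded and Lipschitz, so (3), Lemmas 1 and 2, and (6) remain valid.

We still define the flux by (1), with the *Euclidean* displacement $x-x'$. The bound in (1) persists because $|x-x'|\le\mathsf d$. This choice removes the need for the potentials, dynamic plans and geodesic interpolants of [HHL, Section 4].

**Lemma 5.** *Every $h$-step $u$ from $v$ satisfies $u\le C/h$. Consequently (4) holds in every dimension, where on $\Omega$ we take $\Phi_s$ to be the flow of $\xi$.*

*Proof.* We use a truncation familiar from obstacle problems. Given $0\le\phi\in V\cap L^1$ and $\varepsilon>0$, put
$$a=(u-\varepsilon\phi)_+,\qquad b=u-a,\qquad g=S_1b,\qquad m=\int b\le\varepsilon\int\phi.$$
We compare $u$ with the state $a+g$. In each fibre $|g|+|\Delta g|\le C\int_Xb\,dx$. Hence
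$$\mathcal E_1(a+g)=\mathcal E_1(a)-\int\alpha\,(a+g/2)\,\Delta g\le\mathcal E_1(u-\varepsilon\phi)+Cm.$$

Removing $b$ raises $\mathcal E-\mathcal E_1$ by at most $Cm$, because $p\ge-C$ on non-negative functions. Adding $g$ raises it by at most $Cm$, because $p(a+\theta g)(\cdot,y)$ is bounded in $L^1(X)$ uniformly in $y$ and $\theta\in[0,1]$. For this bound use $|f'(s)|\le C\vartheta(s+s^4)$ and $\vartheta\int U^4\le C$.

In the plan $\pi$, move the fraction $b/u$ of the mass at $(x,y)$ by the heat kernel. On $\mathbb R^d$ this raises the quadratic cost by $2dm$, because the kernel is centred. On $\Omega$ it raises the cost by at most $m\sup\mathsf d^2$.

Minimality now gives $\mathcal E_1(u)\le\mathcal E_1(u-\varepsilon\phi)+(C/h)\,\varepsilon\int\phi$. Letting $\varepsilon\to0$ yields
$$\int\alpha\nabla u\cdot\nabla\phi\le\frac Ch\int\phi.$$
Choose $\phi=\int_0^1S_r\psi\,dr$ with $0\le\psi\in L^1\cap L^2$. Then $\int\alpha(u-S_1u)\psi\le(C/h)\int\psi$. Hence $u\le S_1u+C/h$, and $S_1u\le C$.

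The proof of (4) now applies, since $U_s$ is uniformly bounded and $f'$ is Lipschitz on bounded intervals. ∎

Part (a) of the next lemma is the slope estimate of [GHL], as adapted in [HHL]. Part (b) localises it.

**Lemma 6.** *Let $u$ be an $h$-step from $v$ with speed $\sigma$.*

*(a) On $\Omega$ we have $u\in L^2(Y;H^2)$, $\partial_nu=0$, $G\in H^1$ and $D_+(u)\le C(1+\sigma^2)$.*

*(b) On $\mathbb R^d$ we have $\int_O|\nabla G|^2dx\le C_O(1+\sigma^2)$ for every ball $O$.*

*Proof.* For any state $w$, minimality and the triangle inequality give
$$\mathcal E(u)-\mathcal E(w)\le\ell\,\big(\sigma+\ell/(2h)\big),\qquad\ell=W(w,u). \tag{17}$$
We use two classical inequalities.

The first is the Benamou–Brenier bound [AGS, Theorem 8.3.1]. If a narrowly continuous curve of states solves $\partial_rw_r+\operatorname{div}q_r=0$, then $W(w_s,w_0)^2\le Cs\int_0^s\int|q_r|^2/w_r$. On $\Omega$ we assume no flux through the boundary, extend by zero, and use $\mathsf d\le C|x-x'|$.

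The second is the Lions–Villani inequality $\int|\nabla a|^4/a^2\le C\int|\nabla^2a|^2$ [LV]. It holds for $0\le a\in H^2(\mathbb R^d)$ with compact support, and for smooth $a\ge0$ on $\overline\Omega$ with $\partial_na=0$. For smooth $a$ it follows by Cauchy–Schwarz from
$$\int\frac{|\nabla a|^4}{(a+\varepsilon)^2}=\int\frac{\operatorname{div}(|\nabla a|^2\nabla a)}{a+\varepsilon}.$$
With Hölder's inequality and elliptic regularity, it gives $I(a):=\int|\nabla a|^2/a\le C\|\Delta a\|$. Here $C$ depends on $\Omega$, or on the support of $a$ in $x$.

(a) Take $w=S_su$ with $s\le1$, and put $e_s=\frac1s\int_0^sD_+(S_ru)\,dr$. By (6), $se_s\le C$. The two inequalities give $\ell\le Cs\,e_s^{1/4}$, which tends to zero with $s$. By (6) and (17),
$$e_s\le C+Ce_s^{1/4}\big(\sigma+o(1)\big).$$
So $e_s\le C(1+\sigma^2)$ for small $s$. Conclude along a sequence $r_n\to0$ as in Lemma 4. The Neumann condition is preserved under weak $H^2$ limits.

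(b) Let $\chi$ be the fourth power of a smooth cut-off with values in $[0,1]$ that equals $1$ on $O$. Take $w_s=(1-\chi)u+S_s(\chi u)$. Convolution decreases the convex functional $I$, so $\ell\le Cs\,I(\chi u)^{1/2}$.

By Lemmas 4 and 5, $w_s$ is uniformly bounded, $w_s\to u$ in $L^2(Y;H^2)$, and $(w_s-u)/s\to\Delta(\chi u)$ in $L^2$. Dividing (17) by $s$ and letting $s\to0$ gives
$$\int(\alpha\Delta u-p(u))\,\Delta(\chi u)\le C\sigma\|\Delta(\chi u)\|^{1/2}.$$
Here $\Delta(\chi u)=\chi\Delta u+\sqrt\chi\,g$ with $\|g\|\le C$. Also
$$-\int p(u)\Delta(\chi u)=\int\chi f''(U)|\nabla U|^2-\int P(U)\Delta\chi+\int B\nabla u\cdot\nabla(\chi u)\ge3\int\chi|\nabla G|^2-C.$$
So the finite number $e=\int\chi(\alpha|\Delta u|^2+3|\nabla G|^2)$ satisfies $e\le C(1+e^{1/2})+C\sigma(1+e^{1/4})$. Hence $e\le C(1+\sigma^2)$. ∎

The last lemma follows the argument of [HHL, Lemma 4.8].

**Lemma 7.** *Suppose that $G_\tau\to G$ in $L^2_T$. Suppose also that $\nabla G_\tau$ is bounded in $L^2((0,T)\times O)$, where $O$ is open in $X$ and $\xi$ vanishes for $x\notin O$. Then $\int_0^TL_\xi(u_\tau)\to\int_0^TL_\xi(u)$. The same statement holds with tildes.*

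*Proof.* Only the $f$-part with $\vartheta>0$ needs proof. Since $U_\tau$ and $U_\tau^2$ converge in $L^2_T$, we have $U_\tau\to U$ in $L^2\cap L^4$ of space-time. At a.e. time $M_\tau\rightharpoonup M$ in $H^1(X)$, so $M_\tau\to M$ locally in measure by Rellich's theorem. As $|M_\tau|\le\|\xi\|_\infty U_\tau$, dominated convergence gives $M_\tau\to M$ in $L^2\cap L^4$. Each term of (16) is therefore a product of a strongly and a weakly convergent sequence in $L^2((0,T)\times O)$. ∎

*Proof of Theorem 2.* The hypothesis of Theorem 1 was used only in (4) and (13). Lemma 5 gives (4). Lemma 7 and Step 2 give (13) for $u_\tau$ and every $\xi$. Lemma 7, together with (12), Lemma 6(b) and (7), gives (13) for $\tilde u_\tau$ when $\xi$ vanishes outside a ball. Such fields suffice to show $j=\tilde j$, which is the only use of (13) for $\tilde u_\tau$. ∎

*Proof of Theorem 3.* We first show that Lemma 3 holds up to a small error. Let $\Phi_s$ be the flow of $\xi$, and let $Z=\{\mathsf d(x,x')\ge\operatorname{dist}(x,\partial\Omega)\}$.

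Outside $Z$, the points $x'$ and $\Phi_s(x)$ lie in a ball inside $\Omega$ for small $s$, and there $\mathsf d$ is Euclidean. So $\frac12\mathsf d(\Phi_s(x),x')^2$ has derivative $(x-x')\cdot\xi$ at $s=0$. On $Z$, the triangle inequality bounds its upper right derivative by $\|\xi\|_\infty\mathsf d(x,x')$. All difference quotients are uniformly bounded. Minimality and (4), applied to $\pm\xi$, therefore give
$$\Big|\int j\cdot\xi-\langle j_u,\xi\rangle\Big|\le\frac{2\|\xi\|_\infty}h\int_Z\mathsf d\,d\pi.$$

On the part of $Z$ where $\operatorname{dist}(x,\partial\Omega)\ge\delta$, we have $\mathsf d\le\mathsf d^2/\delta$. The rest has $\pi$-measure at most $C\delta^{1/2}$, because $\|u\|\le C$. For $h\le\tau$ and $\delta=\tau^{4/5}$, the error is thus at most
$$C\|\xi\|_\infty\big(h\sigma^2/\delta+\sigma\delta^{1/4}\big)\le C\|\xi\|_\infty\tau^{1/5}(1+\sigma^2).$$
By (7), its integral over $(0,T)$ tends to zero for both interpolants.

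Lemma 6(a) and (7) bound $\int_0^TD_+$ for both interpolants. This replaces (8), and it gives the stated regularity and boundary condition. Steps 1–4 and 6 now apply with the entropy omitted. In Step 4 we use Lemma 7 for (13), and in Step 6 we extend $\phi$ smoothly to $\mathbb R^d$.

In Step 5, $z_\tau$ has mean zero in each fibre. So Poincaré's inequality, (14) and (15) give
$$\Big|\int_0^T\langle j-j_u,\xi\rangle\,dt\Big|\le C\int_0^T\|\xi(t)\|_{C^2}E_{\rm def}\,dt.$$
Take $\xi=1_J(t)\zeta(x,y)$, where $J$ is an interval. Let $\zeta$ range over a countable set of test fields that is dense in $\{\|\zeta\|_{C^2}\le1\}$ for the norm of $L^1(Y;C^2(\overline\Omega))$. Lebesgue differentiation gives the asserted estimate for these $\zeta$ outside one null set of times. Dominated convergence extends it to all test fields. ∎
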